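\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Ex}{Example}[section]
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\mf}{\mathfrak}
\newcommand{\tG}{\tilde{\mathbf G}_E}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{Exact boundary controllability of a multilayer Rao-Nakra\\ sandwich beam with arbitrary damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\"Ozer and Hansen proved that a multilayer Rao-Nakra beam with hinged, clamped or mixed ends is exactly controllable from one end in any time larger than the characteristic time $\tau$, if the shear damping is small. We determine what happens for damping of any size. The hypothesis cannot simply be dropped: an explicit three layer beam is uncontrollable in every time, for all three sets of boundary conditions. We give a necessary and sufficient condition for exact controllability in time $T>\tau$, in terms of the roots of one polynomial. From it we deduce that, for almost every choice of the core thicknesses, the beam is exactly controllable for all shear moduli and all damping coefficients. Controllability always fails for $T<\tau$, and it holds at $T=\tau$ outside a closed null set of coupling parameters.
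\end{abstract}

\section{Introduction}
A Rao-Nakra sandwich beam \cite{RN} is built from stiff layers joined by compliant cores that deform in shear. The model retains transverse, longitudinal and rotary inertia. For $n$ cores and $n+1$ stiff layers, the equations obtained by Hansen \cite{H} on $\Omega=(0,L)$ are
\begin{equation}\label{main}
\left\{\begin{array}{l}
m\ddot w-\alpha\ddot w''+Kw''''-b^{\rm T}(\mb G_E\psi_E+\tG\dot\psi_E)'=0,\\[2pt]
\mb h_{\mc O}\mb p_{\mc O}\ddot y_{\mc O}-\mb h_{\mc O}\mb E_{\mc O}y_{\mc O}''+\mb B^{\rm T}(\mb G_E\psi_E+\tG\dot\psi_E)=0,\\[2pt]
\mb h_E\psi_E=\mb By_{\mc O}+bw'.
\end{array}\right.
\end{equation}
Dots are time derivatives and primes are space derivatives. The unknowns are the deflection $w$ and the longitudinal displacements $y_{\mc O}=(y^1,y^3,\dots,y^{2n+1})^{\rm T}$. The vector $\psi_E$ collects the shear angles of the cores, which carry the even indices.

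The constants $m,\alpha,K$ are positive. The diagonal matrices $\mb h_{\mc O},\mb p_{\mc O},\mb E_{\mc O}$ contain the positive thicknesses $h_i$, densities $\rho_i$ and Young's moduli $E_i$ of the stiff layers. The diagonal matrices $\mb h_E,\mb G_E,\tG$ contain the thicknesses $h_{2i}>0$, shear moduli $G_{2i}\ge0$ and damping coefficients $\tilde G_{2i}\ge0$ of the cores. Finally,
\[
(\mb By_{\mc O})_i=y^{2i+1}-y^{2i-1},\qquad b_i=h_{2i}+\tfrac12(h_{2i-1}+h_{2i+1}),\qquad 1\le i\le n.
\]
We impose $w(0,t)=w(L,t)=0$ and one of the following sets of conditions (hinged-Neumann, clamped-Dirichlet, mixed-mixed), in which $M$ and $\mb g_{\mc O}$ are the controls:
\begin{equation}\label{bc}
\begin{array}{lllll}
w''(0,t)=0,& y_{\mc O}'(0,t)=0,& w''(L,t)=M(t),& y_{\mc O}'(L,t)=\mb g_{\mc O}(t),&\text{(h-N)}\\
w'(0,t)=0,& y_{\mc O}(0,t)=0,& w'(L,t)=M(t),& y_{\mc O}(L,t)=\mb g_{\mc O}(t),&\text{(c-D)}\\
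w'(0,t)=0,& y_{\mc O}(0,t)=0,& w''(L,t)=M(t),& y_{\mc O}'(L,t)=\mb g_{\mc O}(t).&\text{(m-m)}
\end{array}
\end{equation}

\subsection{Background}
For three layers, Hansen and Rajaram \cite{HR} used the moment method and Rajaram \cite{R} used multipliers. Both obtained exact controllability under restrictions on $\mb G_E$ and $\tG$. The uncoupled Rayleigh beam was treated in \cite{OH1}. The closest work to ours is that of \"Ozer and Hansen \cite{OH}. They proved that (\ref{main})--(\ref{bc}) is exactly controllable in any time larger than the characteristic time, for every $\mb G_E$, provided $\|\tG\|$ is sufficiently small. To our knowledge that restriction has remained in place since.

More recently, a three layer model with dynamic boundary conditions and no shear damping was studied in \cite{BCCSL}. Ammari and Sini \cite{AS} reached the characteristic time itself for two rods joined by point connectors, in a model without bending. For first order hyperbolic systems with one-sided controls, minimal times were found by Hu and Olive \cite{HO}.

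\subsection{Main results}
We use the state spaces of \cite{OH} for $(w,y_{\mc O},\dot w,\dot y_{\mc O})$:
\[
\mc C=\left\{\begin{array}{ll}
(H^2\cap H^1_0)\times(H^1/\mathbb R)^{n+1}\times H^1_0\times(L^2/\mathbb R)^{n+1}&\text{(h-N)}\\
H^1_0\times(L^2)^{n+1}\times(L^2/\mathrm M)\times(H^{-1})^{n+1}&\text{(c-D)}\\
H^2_\#\times(H^1_\dag)^{n+1}\times H^1_0\times(L^2)^{n+1}&\text{(m-m).}
\end{array}\right.
\]
Here $\mathrm M={\rm span}\{e^{\pm x\sqrt{m/\alpha}}\}$, $H^2_\#=\{u\in H^2\cap H^1_0:u'(0)=0\}$ and $H^1_\dag=\{u\in H^1:u(0)=0\}$. The system is \emph{exactly controllable in time $T$} if every state in $\mc C$ can be steered to zero at time $T$ by controls in $L^2(0,T)$. Put
\begin{equation}\label{tau}
\tau=\frac{2L}{c},\qquad c=\min\Big\{\sqrt{K/\alpha},\ \sqrt{E_1/\rho_1},\ \sqrt{E_3/\rho_3},\ \dots,\ \sqrt{E_{2n+1}/\rho_{2n+1}}\Big\}.
\end{equation}
This is the time determined by the characteristics. (The formula in the arXiv version of \cite{OH} has $\rho_i/E_i$ in place of $E_i/\rho_i$, which we take to be a misprint.)

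Let $d=n+2$, let $\mb J=[\,b\ \ \mb B\,]$, an $n\times d$ matrix, and set
\[
\mb R={\rm diag}(\alpha,\mb h_{\mc O}\mb p_{\mc O}),\quad \mb D={\rm diag}(K,\mb h_{\mc O}\mb E_{\mc O}),\quad
\mb S=\mb J^{\rm T}\mb h_E^{-1}\mb G_E\mb J,\quad \mb C=\mb J^{\rm T}\mb h_E^{-1}\tG\mb J .
\]
Let $\mb e$ be the first basis vector of $\mathbb C^d$ and $\mb e_*$ the last basis vector of $\mathbb C^{d+1}$. For $\lambda\in\mathbb C$ define
\begin{equation}\label{X}
X=\begin{pmatrix}-\mb D^{-1}\mb P&\mb D^{-1}\mb e\\-m\Lambda\mb e^{\rm T}&0\end{pmatrix},\qquad
\Lambda=\lambda^2,\quad \mb P=\lambda^2\mb R+\lambda\mb C+\mb S .
\end{equation}
Let $p_\lambda(k)$ be the monic polynomial of least degree with $p_\lambda(X)\mb e_*=0$, and let $\mathsf s$ be the entire function $\mathsf s(k)=\sin(L\sqrt k)/\sqrt k$.

\begin{Def}\label{crit}
The parameters are \emph{critical} if the following holds for some $\lambda\ne0$.
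\begin{itemize}
\item Case (h-N): the roots of $p_\lambda$ are simple and lie in $\{(j\pi/L)^2:j=1,2,\dots\}$.
\item Cases (c-D) and (m-m): $p_\lambda$ divides the entire function $\cos(L\sqrt k)-\kappa$ for some $\kappa\in\mathbb C$, and the first entry of $\mathsf s(X)\mb e_*$ is zero.
\end{itemize}
\end{Def}

Call a subset of a closed orthant \emph{thin} if it is closed, omits the origin, and meets each bounded segment issuing from the origin in a finite set. A thin set has measure zero. Theorems \ref{T1}, \ref{T2} and \ref{T4} apply to each of the three cases in (\ref{bc}).

\begin{thm}\label{T1}
Let $\mb G_E\ge0$ and $\tG\ge0$ be arbitrary.
\begin{enumerate}
\item[(i)] For $T>\tau$, the system is exactly controllable in time $T$ if and only if the parameters are not critical. If they are critical, the states that can be steered to zero form a closed subspace of finite, positive codimension, the same for all $T>\tau$.
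\item[(ii)] For $T<\tau$, the system is not exactly controllable, and the states that can be steered to zero have infinite codimension.
\item[(iii)] The other parameters being fixed, the system is exactly controllable in time $T=\tau$ for all $(\mb G_E,\tG)$ outside a thin set.
\end{enumerate}
\end{thm}

The next theorem shows that for almost every beam no condition on the damping is needed.

\begin{thm}\label{T2}
Fix $L,m,\alpha,K$ and the stiff layers.
\begin{enumerate}
\item[(i)] For almost every $\mb h_E$, and for all but countably many $h_2$ when $n=1$, no pair $(\mb G_E,\tG)$ is critical. For these $\mb h_E$ the system is exactly controllable for all $\mb G_E\ge0$, all $\tG\ge0$ and all $T>\tau$.
\item[(ii)] For every $\mb h_E$ and $\mb G_E$, the set of critical $\tG$ is thin.
\end{enumerate}
\end{thm}

Critical parameters do exist. For three layers with a common wave speed they can be written down.

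\begin{thm}\label{T3}
Let $n=1$ and $K/\alpha=E_1/\rho_1=E_3/\rho_3=c^2$. Put
\[
\nu=\frac m\alpha,\qquad D_*=\Big(\frac1{E_1h_1}+\frac1{E_3h_3}\Big)^{-1},\qquad \eta=\frac K{K+b^2D_*}.
\]
The parameters are critical for (h-N) if and only if there are $\beta>0$ and distinct positive integers $j_1,j_2,j_3$ such that
\begin{equation}\label{list}
\nu=S_1+\beta+\frac{S_2}\beta,\qquad \eta(S_1+2\beta)=\beta+\frac{S_3}{\nu\beta},\qquad c\sqrt\beta\,\tilde G_2=G_2+h_2\eta D_*(S_1+2\beta),
\end{equation}
where $S_1,S_2,S_3$ are the elementary symmetric functions of the numbers $(j_l\pi/L)^2$. If the $j_l$ have the same parity, these parameters are also critical for (c-D) and (m-m). In case (h-N), with $L,m,\alpha,K$ and the stiff layers fixed, only finitely many $h_2$ admit a critical damping, and none does if $mL^2<28\pi^2\alpha$.
\end{thm}

\begin{Ex}\label{ex}\rm
Take $L=2\pi$, $\rho_1=\rho_3=E_1=E_3=1$, $h_1=h_3=\frac12$, $\alpha=K=\frac1{48}$, $m=\frac43$, and
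\[
h_2=\frac{\sqrt{77}-5}{10},\qquad \tilde G_2=G_2+\frac{25}{64}h_2,\qquad G_2\ge0\ \text{arbitrary}.
\]
Then $b=\sqrt{77}/10$, and (\ref{list}) holds with $\beta=1$ and $(j_1,j_2,j_3)=(2,4,6)$. One can also check by substitution that
\[
w=e^{-t}(7\sin x-44\sin2x+27\sin3x),\qquad y^3=-y^1=\tfrac{5b}2e^{-t}(5\cos x-8\cos2x+3\cos3x)
\]
solves (\ref{main}), with shear stress $-\frac{25b}2e^{-t}(\cos x-4\cos2x+3\cos3x)$. At both ends $w,w',w'',y_{\mc O},y'_{\mc O}$ all vanish. This beam is therefore not exactly controllable in any time, for any of the conditions (\ref{bc}). For $n>1$, the same solution works if the added layers are at rest longitudinally and $\tilde G_{2i}=G_{2i}$ for $i\ge2$.
\end{Ex}

Now let $(z,v_{\mc O})$ solve (\ref{main})--(\ref{bc}) with zero controls. Write $U=(z',v_{\mc O})^{\rm T}$ and $Y_0=(U(0),\dot U(0))$, and let $\mc H$ be the energy space of Section \ref{S2}. The observation is
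\[
\mb o(t)=U'(L,t)\quad\text{(c-D)},\qquad \mb o(t)=\dot U(L,t)\quad\text{(h-N), (m-m)},
\]
and we set $\Psi_TY_0=\mb o|_{(0,T)}$. Theorem \ref{T1} rests on the following result.

\begin{thm}\label{T4}
For every $T>0$, $\Psi_T$ extends to a bounded operator from $\mc H$ to $(L^2(0,T))^d$.
\begin{enumerate}
\item[(i)] If $T\ge\tau$, then $\Psi_T$ has closed range and finite-dimensional kernel.
\item[(ii)] If $T>\tau$, the kernel is a flow-invariant space $\mc N$ independent of $T$, and $\mc N\neq\{0\}$ if and only if the parameters are critical.
\item[(iii)] If $T<\tau$, there are $Y_0^j\rightharpoonup0$ with $\inf_j\|Y_0^j\|_{\mc H}>0$ and $\Psi_TY_0^j\to0$.
\end{enumerate}
\end{thm}

Theorems \ref{T1}(i) and \ref{T2}(ii) contain the controllability theorem of \cite{OH}, and Example \ref{ex} shows that this theorem becomes false if its smallness hypothesis is deleted. The phenomenon resembles the critical lengths found by Rosier \cite{Ro} for the KdV equation. Two points are left open. We do not decide whether a noncritical beam can fail to be controllable at exactly $T=\tau$. Also, in the cases (c-D) and (m-m) we do not claim that (\ref{list}) lists every three layer solution of the criterion in Definition \ref{crit}.

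Our method keeps the damping in the principal estimate, whereas \cite{OH} adds it by perturbation. A change of unknown turns the beam into a damped hyperbolic system with a compact source, which we estimate along characteristics, as is done for rods in \cite{AS}. The compactness-uniqueness method, in the form given by Duprez and Olive \cite{DO}, then leaves an overdetermined eigenvalue problem. We solve this problem with a matrix cosine, and we show by a properness argument that it has solutions only for exceptional geometries.

Section \ref{S2} sets up the homogeneous problem. Section \ref{S3} treats the eigenvalue problem and proves Theorem \ref{T3} and the first assertion of Theorem \ref{T2}(i). Section \ref{S4} proves Theorems \ref{T4} and \ref{T2}(ii). Section \ref{S5} proves Theorem \ref{T1}.

\section{Semigroup formulation}\label{S2}
Spaces are complex. Since all coefficients are real, real states can be steered by real controls whenever they can be steered at all. The dot product and the forms below are bilinear. For $U:\Omega\to\mathbb C^d$ we denote the first component by $\theta$ and put $z(x)=\int_0^x\theta$.

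Let $H$ consist of the $U\in(L^2(\Omega))^d$ with $\int_\Omega\theta=0$; in case (h-N) we require all components to have mean zero. Let $V$ consist of the $U\in H\cap(H^1(\Omega))^d$ with $U(0)=0$ in case (m-m), with $U(0)=U(L)=0$ in case (c-D), and with no boundary condition in case (h-N). Define
\begin{gather*}
\mf c(U,\hat U)=\int_\Omega(\mb RU\cdot\hat U+mz\hat z),\qquad \mf d(U,\hat U)=\int_\Omega\mb CU\cdot\hat U,\\
\mf a(U,\hat U)=\int_\Omega(\mb DU'\cdot\hat U'+\mb SU\cdot\hat U).
\end{gather*}
The form $\mf c$ gives a norm on $H$ equivalent to the $L^2$ norm, and $\mf a$ is coercive on $V$ by Poincar\'e's inequality. The homogeneous problem is
\begin{equation}\label{weak}
\mf c(\ddot U,\Phi)+\mf d(\dot U,\Phi)+\mf a(U,\Phi)=0\qquad\forall\,\Phi\in V .
\end{equation}
Let $A_1$ and $A_2$ be the self-adjoint operators in $(H,\mf c)$ defined by $\mf a$ and $\mf d$. On $\mc H=V\times H$ set
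\[
\mc A(U,U_1)=(U_1,-A_1U-A_2U_1),\qquad \mc D(\mc A)=\mc D(A_1)\times V .
\]
Since $A_2$ is bounded, $\mc A$ is a bounded perturbation of a skew-adjoint operator and generates a $C_0$-group. Since $\mf a$ is coercive, $0$ is not an eigenvalue. Integration by parts shows that $\mc D(A_1)$ consists of the $U\in V\cap(H^2(\Omega))^d$ with $U'=0$ at each end where $V$ imposes no condition.

For $Y_0\in\mc D(\mc A)$ we have $U\in C(\mathbb R;H^2)\cap C^1(\mathbb R;H^1)\cap C^2(\mathbb R;L^2)$, and (\ref{weak}) is equivalent to
\begin{equation}\label{strong}
\mb R\ddot U+\mb C\dot U-\mb DU''+\mb SU=q\,\mb e,\qquad q'=m\ddot z,
\end{equation}
for a scalar function $q(x,t)$. Indeed, the constraint $\int\theta=0$ only contributes a constant to $q$. In case (h-N) the multipliers of the other constraints vanish, as one sees by integrating over $\Omega$. Differentiating the first row of (\ref{strong}) in $x$ gives back the beam equation in (\ref{main}).

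\section{Characterization of the critical parameters}\label{S3}
\subsection{The overdetermined eigenvalue problem}
An eigenvector $(U,\lambda U)$ of $\mc A$ has zero observation exactly when $U(L)=U'(L)=0$. We then call it \emph{unobservable}.

\begin{Lem}\label{L1}
$\mc A$ has an unobservable eigenvector if and only if the parameters are critical.
\end{Lem}
\pf By (\ref{strong}), the eigenvalue equation is
\begin{equation}\label{ep}
\mb DU''=\mb PU-q\,\mb e,\qquad q'=m\Lambda z .
\end{equation}
So $Z=(U,q)$ solves $Z''+XZ=0$. For an unobservable eigenvector, $Z'(L)=0$ and $Z(L)=q(L)\mb e_*$. Hence $q(L)\neq0$, and after normalization
\begin{equation}\label{Z}
Z(x)=\cos\big((L-x)\sqrt X\big)\mb e_* .
\end{equation}
Conversely, let $\lambda\ne0$ and define $Z=(U,q)$ by (\ref{Z}). Then $U\not\equiv0$, because $\mb DU''(L)=-\mb e$. Moreover $U\in\mc D(A_1)$ if and only if
\begin{equation}\label{end}
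U'(0)=0,\ \ \int_\Omega U=0\quad\text{(h-N)};\qquad\qquad U(0)=0,\ \ \int_\Omega\theta=0\quad\text{(c-D), (m-m)}.
\end{equation}
In that case $q'(x)=-m\Lambda\int_x^L\theta=m\Lambda z(x)$, so $(U,\lambda U)$ is an unobservable eigenvector.

It remains to rewrite (\ref{end}). This step is valid for every matrix $\mb P$ and every $\Lambda\in\mathbb C$ in (\ref{X}). We have
\[
Z(0)=\cos(L\sqrt X)\mb e_*,\qquad\int_\Omega Z=\mathsf s(X)\mb e_*,\qquad Z'(0)=X\mathsf s(X)\mb e_* ,
\]
and an entire function $f$ satisfies $f(X)\mb e_*=0$ if and only if $p_\lambda$ divides $f$. In case (h-N), integrating the first equation of (\ref{ep}) shows that (\ref{end}) implies $\int q=0$. Thus (\ref{end}) is equivalent to $\mathsf s(X)\mb e_*=0$. The zeros of $\mathsf s$ are the numbers $(j\pi/L)^2$, $j\ge1$, and they are simple. In the other two cases, $U(0)=0$ means $Z(0)=\kappa\mb e_*$ for some $\kappa$, and $\int\theta$ is the first entry of $\mathsf s(X)\mb e_*$.\eop

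The next lemma is a version of the uniqueness lemma in \cite[Section 4]{OH}. We prove it with a first integral.

\begin{Lem}\label{L2}
Let $\Lambda<0$ and let $\mb P$ be real and symmetric, of any size $d\geq1$. Suppose $(U,q)$ solves (\ref{ep}), with $z(L)=0$, $U(L)=U'(L)=0$, and either $U(0)=0$ or $U'(0)=0$. Then $U=0$. Consequently, every unobservable eigenvector has $\mb CU\not\equiv0$ and ${\rm Re}\,\lambda<0$.
\end{Lem}
\pf We may assume that $U$ and $q$ are real. By (\ref{ep}), the function
\[
\mb DU'\cdot U'-\mb PU\cdot U+2q\theta-m\Lambda z^2
\]
has zero derivative. It vanishes at $L$, hence everywhere. Since $\int q\theta=-m\Lambda\int z^2$, integration gives
\[
\int\mb DU'\cdot U'-\int\mb PU\cdot U=3m\Lambda\int z^2 .
\]
Multiplying (\ref{ep}) by $U$ gives $\int\mb DU'\cdot U'+\int\mb PU\cdot U=-m\Lambda\int z^2$. Adding the two identities, we get $\int\mb DU'\cdot U'=m\Lambda\int z^2\le0$. So $U$ is constant, and therefore zero.

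Any eigenvector satisfies $\lambda^2\mf c(U,\bar U)+\lambda\mf d(U,\bar U)+\mf a(U,\bar U)=0$. If $\mb CU\equiv0$, then $\lambda^2<0$ and (\ref{ep}) holds with $\mb P=\lambda^2\mb R+\mb S$, so the eigenvector is not unobservable. If $\mb CU\not\equiv0$, all three coefficients are positive and ${\rm Re}\,\lambda<0$.\eop

\subsection{Proof of Theorem \ref{T3}}
Put $\beta=\lambda^2/c^2$, $\gamma=(G_2+\lambda\tilde G_2)/h_2$ and $g=\gamma/(\eta D_*)$. The subspace $E_1h_1v^1+E_3h_3v^3=0$ of $\mathbb C^4$ contains $\mb e_*$ and is invariant under $X$. In the coordinates $(\theta,v^3-v^1,q/K)$, the restriction of $X$ is
\[
\begin{pmatrix}-\beta-\gamma b^2/K&-\gamma b/K&1\\-\gamma b/D_*&-\beta-\gamma/D_*&0\\-\nu\beta&0&0\end{pmatrix}.
\]
If $\gamma=0$, then $p_\lambda=k^2+\beta k+\nu\beta$, which cannot have two positive roots. If $\gamma\ne0$, then $\mb e_*$ is cyclic for this matrix, so
\[
p_\lambda(k)=k^3+(2\beta+g)k^2+\beta(\beta+g+\nu)k+\nu\beta(\beta+\eta g).
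\]
Hence the parameters are critical for (h-N) if and only if, for some $\lambda\neq0$ and some triple of distinct $j_l$, we have $\gamma\ne0$ and $p_\lambda=k^3-S_1k^2+S_2k-S_3$. The latter identity means that $g=-S_1-2\beta$ and
\begin{equation}\label{quad}
\beta^2+(S_1-\nu)\beta+S_2=0,\qquad(1-2\eta)\beta^2-\eta S_1\beta+S_3/\nu=0 .
\end{equation}
Suppose $\beta$ is not real. Then the second polynomial in (\ref{quad}) is $1-2\eta$ times the first. This gives $(1-2\eta)\nu=S_3/S_2>0$ and $(1-\eta)S_1=(1-2\eta)\nu$. So $\eta<\frac12$, while $1-\eta=S_3/(S_1S_2)\le\frac19$, a contradiction.

Thus $\beta$ is real. By Lemma \ref{L2}, ${\rm Re}\,\lambda<0$, so $\beta>0$ and $\lambda=-c\sqrt\beta$. Now (\ref{quad}) and $g=-S_1-2\beta$ are exactly (\ref{list}). Conversely, (\ref{list}) gives these three equations for $\lambda=-c\sqrt\beta$, with $\gamma<0$.

If the $j_l$ have the same parity, then $p_\lambda$ divides both $\mathsf s$ and $\cos(L\sqrt k)-(-1)^{j_1}$. The parameters are then critical for (c-D) and (m-m) as well.

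Finally, the first equation of (\ref{list}) implies $\nu\ge S_1+2\sqrt{S_2}\ge28\pi^2/L^2$. It allows only finitely many triples, with at most two values of $\beta$ for each. The second equation then determines $\eta$, and hence $h_2$.\eop

\subsection{Noncriticality for almost every core thickness}\label{S33}
We prove the first assertion of Theorem \ref{T2}(i). The second then follows from Theorem \ref{T1}(i). Two classical facts are needed.
\begin{itemize}
\item The projection to $\mathbb C$ of an algebraic subset of $\mathbb C\times\mathbb P^n$ is either finite or all of $\mathbb C$ (elimination theory \cite{Mu}).
\item The image of a complex analytic set under a proper holomorphic map is analytic (Remmert's theorem \cite{Ch}).
\end{itemize}

The matrix in (\ref{X}) is $\mb P=\Lambda\mb R+\mb J^{\rm T}\gamma\mb J$, where $\gamma=\mb h_E^{-1}(\mb G_E+\lambda\tG)$. We now let $\Lambda$ and the diagonal matrix $\gamma$ be arbitrary complex quantities. Let $\mc E$ be the set of $b\in(0,\infty)^n$ for which the function (\ref{Z}) satisfies (\ref{end}) for some $(\Lambda,\gamma)\in\mathbb C^{n+1}$. It contains every $b$ that admits a critical pair $(\mb G_E,\tG)$. It is the projection of a closed set, so it is a Borel set. The vector $b$ is a translate of $(h_2,\dots,h_{2n})$. By polar coordinates, it therefore suffices to show that $\mc E$ meets each ray $\{\varepsilon b^0:\varepsilon>0\}$, $b^0\in(0,\infty)^n$, in a countable set.

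Put $\mb J_s=[\,sb^0\ \ \mb B\,]$. For $b=\varepsilon b^0$, divide the longitudinal components of $U$ by $\varepsilon$. This preserves (\ref{end}) and the form of $X$, and it replaces $\mb P$ by
\[
\mb P_s(\Lambda,\gamma)=\Lambda\mb R+\mb J_s^{\rm T}\gamma\mb J_1,\qquad s=\varepsilon^2 .
\]
We allow $s$ to be complex. Let $X_s$ be the matrix (\ref{X}) built from $\Lambda$ and $\mb P_s$.

Suppose that (\ref{end}) holds. By the proof of Lemma \ref{L1}, the function $\cos(L\sqrt k)$ takes values $\pm1$, or one common value, at the roots of the minimal polynomial of $\mb e_*$. Hence
\begin{equation}\label{poly}
\prod_{l=1}^{d+1}\Big(X_s-(\zeta+\pi j_l/L)^2\Big)\mb e_*=0
\end{equation}
for some $\zeta\in\mathbb C$ and some $\mb j\in\mathbb Z^{d+1}$, repetitions being allowed. For fixed $\mb j$, let $\mc Z_{\mb j}$ be the set of $(s,\Lambda,\gamma,\zeta)$ that satisfy (\ref{poly}) and (\ref{end}). It is an analytic subset of $\mathbb C^{n+3}$. We must show that its projection to the $s$-plane is countable.

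\medskip\noindent\emph{Step 1. The set
\[
\Sigma=\{s\in\mathbb C:\ (\mb D^{-1}\mb P_s(\Lambda,\gamma))^d\mb e=0\ \text{ for some }(\Lambda,\gamma)\ne0\}
\]
is finite and does not contain $0$.}
The equations are homogeneous in $(\Lambda,\gamma)$, so by elimination theory it suffices to show that $0\notin\Sigma$. Suppose $(\mb D^{-1}\mb P_0)^d\mb e=0$. The first row of $\mb P_0$ is $\alpha\Lambda\mb e^{\rm T}$, so $(\alpha\Lambda/K)^d=0$ and $\Lambda=0$. Multiplying by $\gamma\mb J_1$, we obtain
\[
(\gamma\mc G)^d\gamma b^0=0,\qquad\mc G=\mb J_1\mb D^{-1}\mb J_0^{\rm T}=\mb B(\mb h_{\mc O}\mb E_{\mc O})^{-1}\mb B^{\rm T}.
\]
The matrix $\mc G$ is positive definite, so all its principal minors are nonzero. Hence $\gamma\mc G$ is invertible on the range of $\gamma$, which is a coordinate subspace. It follows that $\gamma b^0=0$, that is, $\gamma=0$.

\medskip\noindent\emph{Step 2. The projection of $\mc Z_{\mb j}$ to the $s$-plane is proper over $\mathbb C\setminus\Sigma$.}
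Otherwise there is a sequence in $\mc Z_{\mb j}$ along which $s\to s_\infty\notin\Sigma$ and $r=|\Lambda|+|\gamma|+|\zeta|^2\to\infty$. We may assume that
\[
(\Lambda/r,\gamma/r,\zeta/\sqrt r)\to(\Lambda_\infty,\gamma_\infty,\zeta_\infty)\ne0 .
\]
Let $\Theta={\rm diag}(1,\dots,1,r)$. Then
\[
r^{-1}\Theta^{-1}X_s\Theta\to X_\infty=\begin{pmatrix}-\mb D^{-1}\mb P_{s_\infty}(\Lambda_\infty,\gamma_\infty)&\mb e/K\\0&0\end{pmatrix},
\]
and (\ref{poly}) yields $(X_\infty-\zeta_\infty^2)^{d+1}\mb e_*=0$. The last entry gives $\zeta_\infty=0$, so $(\Lambda_\infty,\gamma_\infty)\ne0$. The other entries then give $(\mb D^{-1}\mb P_{s_\infty}(\Lambda_\infty,\gamma_\infty))^d\mb e=0$. This contradicts $s_\infty\notin\Sigma$.

\medskip\noindent\emph{Step 3. No point of $\mc Z_{\mb j}$ has $s=0$.}
At such a point the components $(\theta,q)$ of (\ref{Z}) would satisfy
\[
K\theta''=\alpha\Lambda\theta-q,\qquad q'=m\Lambda z,\qquad z(L)=\theta(L)=\theta'(L)=0,\qquad K\theta''(L)=-1,
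\]
with $\theta(0)=0$ or $\theta'(0)=0$. Multiplying by $\bar\theta$ gives $K\|\theta'\|^2+\Lambda(\alpha\|\theta\|^2+m\|z\|^2)=0$, so $\Lambda<0$. This contradicts Lemma \ref{L2} with $d=1$.

\medskip
By Step 2 and Remmert's theorem, the part of the projection of $\mc Z_{\mb j}$ lying in the connected open set $\mathbb C\setminus\Sigma$ is an analytic subset of it. By Steps 1 and 3 this subset omits the point $0\in\mathbb C\setminus\Sigma$, so it is discrete. Since $\Sigma$ is finite, the whole projection is countable.\eop

\section{Observability results and the proof of Theorem \ref{T4}}\label{S4}
\subsection{Estimates for a damped hyperbolic system}
Let $c_i=(\mb D_{ii}/\mb R_{ii})^{1/2}$, so that $c=\min c_i$. Let $I$ be a compact interval, and let $W\in C(I;H^2)\cap C^1(I;H^1)\cap C^2(I;L^2)$ solve
\begin{equation}\label{hyp}
\mb R\ddot W+\mb C\dot W-\mb DW''=F\quad\text{in }\Omega\times I .
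\end{equation}
No boundary conditions are assumed. Put $\mathsf e_W=\mb R\dot W\cdot\overline{\dot W}+\mb DW'\cdot\overline{W'}$, and let $\|F\|$ be the norm in $L^2(\Omega\times I)$.

\begin{Lem}\label{L3}
There is a constant $C$, independent of $W$ and $F$, such that
\begin{equation}\label{trace}
\int_I\big(\mathsf e_W(0,t)+\mathsf e_W(L,t)\big)dt\le C\Big(\sup_{t\in I}\int_\Omega\mathsf e_W\,dx+\|F\|^2\Big).
\end{equation}
If $I=[-\tau/2,\tau/2]$, then also
\begin{equation}\label{side}
\int_\Omega\mathsf e_W(x,0)\,dx\le C\Big(\int_I\mathsf e_W(L,t)\,dt+\|F\|^2\Big).
\end{equation}
\end{Lem}
\pf For (\ref{trace}), multiply the identity
\[
\partial_x\mathsf e_W-2\partial_t{\rm Re}(\mb R\dot W\cdot\overline{W'})=-2{\rm Re}\big((F-\mb C\dot W)\cdot\overline{W'}\big)
\]
by $2x/L-1$ and integrate over $\Omega\times I$.

For (\ref{side}), put $r_i^\pm=\dot W_i\pm c_iW_i'$ and $f=\mb R^{-1}(F-\mb C\dot W)$. Then $(\partial_t\mp c_i\partial_x)r_i^\pm=f_i$, and so
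\begin{equation}\label{char}
r_i^\pm(x,t)=r_i^\pm\Big(L,t\mp\frac{L-x}{c_i}\Big)\pm\frac1{c_i}\int_x^Lf_i\Big(\xi,t\mp\frac{\xi-x}{c_i}\Big)d\xi .
\end{equation}
If $(x,t)$ lies in the triangle $\Delta=\{|t|\le x/c,\ 0\le x\le L\}$, these characteristics stay in $\Delta$, because $c_i\ge c$. Let $\Xi(x)=\int_{-x/c}^{x/c}\mathsf e_W(x,t)\,dt$. Squaring (\ref{char}) and integrating in $t$ gives
\[
\Xi(x)\le C\Big(\Xi(L)+\|F\|^2+\int_x^L\Xi\Big).
\]
By Gronwall's inequality, $\iint_\Delta\mathsf e_W\le C(\Xi(L)+\|F\|^2)$. The same bound then holds for $\iint_\Delta|f|^2$. Now set $t=0$ in (\ref{char}), square, and integrate over $x\in\Omega$.\eop

\subsection{Reduction of the coupled, damped system}
We remove $q$ from (\ref{strong}) by a change of unknown. It is a variant of the familiar fact that $mz-\alpha z''$ solves a wave equation up to lower order terms.

Fix $\chi\in C_c^\infty(\Omega)$ with $\int\chi=1$. For a solution of (\ref{weak}), define $Q(x,t)$ by $Q'=mz$ and
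\begin{equation}\label{Q}
\int_\Omega Q\chi=\alpha\int_\Omega\theta\chi+\int_0^t(t-s)\int_\Omega\Big(K\theta'\chi'+\mb e\cdot(\mb C\dot U+\mb SU)\chi\Big)(x,s)\,dx\,ds .
\end{equation}
Put
\[
\tilde U=U-\alpha^{-1}Q\,\mb e,\qquad|Y_0|_*=\sup_{|t|\le\tau}\big(\|U(t)\|_{L^2}+\|\dot Q(t)\|_{L^\infty}\big).
\]

\begin{Lem}\label{L4}
(a) If $Y_0\in\mc D(\mc A)$, then $\tilde U$ solves (\ref{hyp}) with $\|F(t)\|_{L^2}\le C|Y_0|_*$ for $|t|\le\tau$. At $x=0$ and $x=L$ we have $\tilde U'=U'$ and $\dot{\tilde U}=\dot U-\alpha^{-1}\dot Q\,\mb e$.

(b) We have $|Y_0|_*\le C\|Y_0\|_{\mc H}$, and $|Y_0^j|_*\to0$ whenever $Y_0^j\rightharpoonup0$ in $\mc H$.
\end{Lem}
\pf (a) By (\ref{strong}) and (\ref{Q}), $\ddot Q'=q'$ and $\int\ddot Q\chi=\int q\chi$. Hence $\ddot Q=q$. Since $Q''=m\theta$, equation (\ref{hyp}) holds for $\tilde U$ with
\[
F=-\mb SU+\alpha^{-1}Km\,\theta\,\mb e-\alpha^{-1}\dot Q\,\mb C\mb e .
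\]
At the ends, $Q'=mz=0$.

(b) We have $\|\dot Q\|_{L^\infty}\le|\int\dot Q\chi|+C\|\dot z\|_{L^2}$. By (\ref{Q}), $\int\dot Q\chi$ is a bounded linear functional of $e^{t\mc A}Y_0$ plus the time integral of another one. The maps $(U,\dot U)\mapsto U$ and $(U,\dot U)\mapsto\dot z$ are compact from $\mc H$ to $L^2$. This gives the bound.

If $Y_0^j\rightharpoonup0$ and $t_j\to t$, then $e^{t_j\mc A}Y_0^j\rightharpoonup0$, because the adjoint group is strongly continuous. So for every compact operator $\mc K$ on $\mc H$, including every bounded functional, $\mc Ke^{t\mc A}Y_0^j\to0$ uniformly for $|t|\le\tau$. Hence $|Y_0^j|_*\to0$.\eop

\subsection{Proof of Theorem \ref{T4}}
At $x=L$, one of $\dot U$ and $U'$ vanishes and the other is $\mb o$. Applying (\ref{trace}) to $\tilde U$ gives $\int_{-\tau}^\tau|\mb o|^2\le C\|Y_0\|_{\mc H}^2$ for $Y_0\in\mc D(\mc A)$. By density and the group property, every $\Psi_T$ is bounded.

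\medskip\noindent\emph{Proof of (i).} Apply (\ref{side}) to $\tilde U$. By Lemma \ref{L4}(a) and density,
\[
\|Y_0\|_{\mc H}^2\le C\Big(\int_{-\tau/2}^{\tau/2}|\mb o|^2dt+|Y_0|_*^2\Big)\qquad\forall\,Y_0\in\mc H .
\]
Replacing $Y_0$ by $e^{\tau\mc A/2}Y_0$ gives, for $T\ge\tau$,
\[
\|Y_0\|_{\mc H}\le C\big(\|\Psi_TY_0\|+|e^{\tau\mc A/2}Y_0|_*\big).
\]
The last term is a compact seminorm by Lemma \ref{L4}(b). By Peetre's lemma (see \cite{DO}), an estimate of this form implies that $\Psi_T$ has closed range and finite-dimensional kernel.

\medskip\noindent\emph{Proof of (ii).} This step is standard; compare \cite{DO}. Let $\mc N_t=\ker\Psi_t$ and fix $T>\tau$. These spaces decrease with $t$ and are finite-dimensional for $t\ge\tau$. So $\mc N_{t_1}=\mc N_{t_1+\delta}$ for some $t_1\in(\tau,T)$ and $\delta>0$. It follows that $e^{s\mc A}\mc N_{t_1}\subset\mc N_{t_1}$ for $0\le s\le\delta$, and hence for all $s\ge0$. Therefore
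\[
\mc N_T=\mc N_{t_1}=\mc N:=\bigcap_{t>0}\mc N_t .
\]
Being finite-dimensional and invariant, $\mc N$ lies in $\mc D(\mc A)$, and it contains an eigenvector of $\mc A$ unless it is trivial. The eigenvectors in $\mc N$ are exactly the unobservable ones. Lemma \ref{L1} now gives (ii).

\medskip\noindent\emph{Proof of (iii).} Let $T<\tau$ and $I=[-T/2,T/2]$. We construct a wave packet that travels at the slowest speed and reflects once at $x=0$.

Let $\Pi$ be the coordinate projection onto the components with $c_i=c$, and let $a_0$ be a unit vector in its range. The diagonal matrix $\mb R-c^{-2}\mb D$ vanishes on the range of $\Pi$ and is invertible on $\ker\Pi$. So we can define $a(t)\in{\rm ran}\,\Pi$ and $a_1(t)\in\ker\Pi$ by
\[
2\mb R\dot a+\Pi\mb Ca=0,\quad a(0)=a_0,\qquad(\mb R-c^{-2}\mb D)a_1=-({\rm Id}-\Pi)\mb Ca .
\]
Choose $\delta>0$ with $\delta+cT/2<L$, and a nonzero $\chi_0\in C_c^\infty(0,\delta)$. Let $\Phi_j(x)=j^{-2}\chi_0(x)\cos jx$ for $x>0$. Extend $\Phi_j$ to $\mathbb R$ as an odd function in case (h-N), and as an even function otherwise. Put
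\[
\phi=c^{-1}\big(\Phi_j(x+ct)-\Phi_j(x-ct)\big),\qquad W_j=a(t)\dot\phi+a_1(t)\phi .
\]
Then $W_j$ vanishes near $x=L$ for $t\in I$. At $x=0$ it satisfies $W_j'=0$ in case (h-N) and $W_j=0$ otherwise. We have $\phi''=c^{-2}\ddot\phi$, and the derivatives of $\phi$ of order $l$ are $O(j^{l-2})$. Hence
\[
\mb R\ddot W_j+\mb C\dot W_j-\mb DW_j''=\big(2\mb R\dot a+\mb Ca+(\mb R-c^{-2}\mb D)a_1\big)\ddot\phi+O(1/j)=O(1/j).
\]
Also $W_j(\cdot,0)=2\Phi_j'a_0$ and $\dot W_j(\cdot,0)=O(1/j)$.

Let $U_j$ be the solution with data $Y_0^j=(2\Phi_j'a_0,0)\in\mc D(\mc A)$. These data tend weakly to zero and are bounded away from zero in norm. By Lemma \ref{L4}, the difference $W=\tilde U_j-W_j$ solves (\ref{hyp}) with $\|F\|\to0$. Its energy $\int_\Omega\mathsf e_W\,dx$ is bounded on $I$ and tends to zero at $t=0$. At each end, either $W'=0$, or $\dot W=-\alpha^{-1}\dot Q\,\mb e\to0$ uniformly while $W'$ stays bounded in $L^2(I)$ by (\ref{trace}). The identity
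\[
\frac d{dt}\int_\Omega\mathsf e_W\,dx=2{\rm Re}\Big[\mb DW'\cdot\overline{\dot W}\Big]_0^L+2{\rm Re}\int_\Omega(F-\mb C\dot W)\cdot\overline{\dot W}\,dx
\]
and Gronwall's inequality then show that $\sup_I\int_\Omega\mathsf e_W\,dx\to0$. By (\ref{trace}) and Lemma \ref{L4}, the observation of $U_j$ tends to zero in $L^2(I)$. The sequence $e^{-T\mc A/2}Y_0^j$ proves (iii).\eop

\subsection{Dependence on the coupling parameters}
\begin{Lem}\label{L5}
If $\mb G_E=\tG=0$, then $\Psi_\tau$ is injective.
\end{Lem}
\pf Suppose that $\mb o=0$ on $(-\tau/2,\tau/2)$. The system is decoupled. The estimate (\ref{side}), applied to $(0,v_{\mc O})$ with $F=0$ and extended by density, gives $v_{\mc O}=0$.

The Rayleigh beam has a skew-adjoint generator with compact resolvent. Let $i\omega_j$ be its eigenvalues. By Lemma \ref{L2}, every eigenvector has nonzero scalar observation, so the eigenvalues are simple. The observation of $z$ is therefore a series $\sum a_je^{i\omega_jt}$, convergent in $L^2(-\tau/2,\tau/2)$, and $z=0$ if all $a_j$ vanish.

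For $\omega\in\mathbb C$, write the characteristic roots of $Ku''''+\alpha\omega^2u''-m\omega^2u=0$ as $\pm\sigma$ and $\pm i\xi$, with $\sigma^2\to m/\alpha$ and $\xi=\omega\sqrt{\alpha/K}+O(1/|\omega|)$ as $|\omega|\to\infty$. The solutions with $u(0)=u'(0)=0$ are spanned by
\[
\varphi(x)=\frac{\cosh\sigma x-\cos\xi x}{\sigma^2+\xi^2},\qquad\varphi_1(x)=\int_0^x\varphi ,
\]
which are entire in $\omega$. In case (c-D), the $\omega_j$ are thus zeros of the entire function
\[
f(\omega)=(\varphi^2-\varphi_1\varphi')(L)=\frac{2-2\cosh\sigma L\cos\xi L+(\sigma/\xi-\xi/\sigma)\sinh\sigma L\sin\xi L}{(\sigma^2+\xi^2)^2}.
\]
In case (m-m) we take instead $f=(\varphi\varphi'-\varphi_1\varphi'')(L)$, the derivative of this expression with respect to $L$. In case (h-N) we take $f=\sinh\sigma L\sin\xi L/(\sigma\xi)$. This is entire in $\omega$ because it is symmetric in $\sigma^2$ and $-\xi^2$.

In all three cases $f(0)\ne0$ and $|f(\omega)|\le Ce^{\tau|{\rm Im}\,\omega|/2}$. Let $n_j\ge1$ be the order of the zero of $f$ at $\omega_j$. By the Paley-Wiener theorem,
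\[
\frac{f(\omega)}{(\omega-\omega_j)^{n_j}}=\int_{-\tau/2}^{\tau/2}g_j(t)e^{i\omega t}dt
\]
for some $g_j\in L^2(-\tau/2,\tau/2)$. This function vanishes at every $\omega_l$ except $\omega_j$. Integrating the series against $g_j$ gives $a_j=0$.\eop

\begin{Lem}\label{L6}
(a) For fixed $\mb G_E$ and $T>\tau$, the set of $\tG$ for which $\Psi_T$ is not injective is thin.

(b) The set of $(\mb G_E,\tG)$ for which $\Psi_\tau$ is not injective is thin.
\end{Lem}
\pf In each case the generator is $\mc A_0+\mc B$, where $\mc A_0$ corresponds to the origin of the parameter set and $\mc B$ is a bounded operator depending linearly on the parameters. Let $\Psi^0$ be the observation operator at the origin. It is injective, by Lemma \ref{L2} and Theorem \ref{T4}(ii) in case (a), and by Lemma \ref{L5} in case (b). Duhamel's formula gives
\[
(\Psi_TY_0)(t)=(\Psi^0Y_0)(t)+\int_0^t\big(\Psi^0\mc Be^{s(\mc A_0+\mc B)}Y_0\big)(t-s)\,ds .
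\]
By Minkowski's inequality and the Dyson-Phillips series, $\Psi_T$ is an entire function of the parameters in operator norm. By Theorem \ref{T4}(i), for nonnegative parameters it is injective if and only if it is bounded below. This is an open condition, so the exceptional set is closed and omits the origin.

Along a ray write $\Psi_T=\Psi(\kappa)$, $\kappa\ge0$. The entire family $\Psi(\bar\kappa)^*\Psi(\kappa)$ is Fredholm for $\kappa\ge0$, by Theorem \ref{T4}(i). It is therefore Fredholm on a connected complex neighborhood of $[0,\infty)$. It is invertible at $\kappa=0$. The analytic Fredholm theorem \cite[Chapter XI]{GGK} states that such a family is invertible outside a set with no accumulation point in that neighborhood.\eop

Theorem \ref{T2}(ii) follows from Lemma \ref{L6}(a) and Theorem \ref{T4}(ii).

\section{Exact controllability results}\label{S5}
\subsection{Transpositional solutions}
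Write $W=(w',y_{\mc O})^{\rm T}$, $\mb W=(W,\dot W)$ and $\mb f=(M,\mb g_{\mc O})^{\rm T}$. In the cases (h-N) and (m-m), this identifies $\mc C$ with $V\times H$; in case (h-N) we use the representatives with mean zero. In case (c-D) it identifies $\mc C$ with $H\times V'$, where $H$ is embedded in $V'$ through $\mf c$. The quotient by $\mathrm M$ appears because $m-\alpha\partial_x^2$ maps $H^2_0(\Omega)$ isomorphically onto $\mathrm M^\perp\subset L^2(\Omega)$; see \cite{LT,OH}. In each case the bilinear pairing
\[
\big\langle(W,W_1),(U,U_1)\big\rangle=\left\{\begin{array}{ll}
\mf c(W_1,U_1)-\mf a(W,U)&\text{(h-N), (m-m)}\\[2pt]
-\mf c(W_1,U)-\mf c(W,U_1)-\mf d(W,U)&\text{(c-D)}
\end{array}\right.
\]
identifies $\mc C$ with the dual of $\mc H$.

Let $W$ be a smooth solution of (\ref{main})--(\ref{bc}), and let $Y_0\in\mc D(\mc A)$. In the cases (h-N) and (m-m), integration by parts gives
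\[
\mf c(\ddot W,\Phi)+\mf d(\dot W,\Phi)+\mf a(W,\Phi)=\mb D\mb f\cdot\Phi(L),\qquad\Phi\in V.
\]
In case (c-D) the right side of this identity is zero, while (\ref{strong}) gives
\[
\mf c(\ddot U,W)+\mf d(\dot U,W)+\mf a(U,W)=\mb DU'(L)\cdot\mb f .
\]
In all three cases it follows that $\frac d{ds}\langle\mb W(s),e^{(t-s)\mc A}Y_0\rangle=\mb D\mb f(s)\cdot\mb o(t-s)$. Hence
\begin{equation}\label{transp}
\langle\mb W(t),Y_0\rangle=\langle\mb W(0),e^{t\mc A}Y_0\rangle+\int_0^t\mb D\mb f(s)\cdot\mb o(t-s)\,ds .
\end{equation}
Since $\Psi_T$ is bounded, (\ref{transp}) defines a unique $\mb W\in C([0,T];\mc C)$ for every $\mb W(0)\in\mc C$ and $\mb f\in(L^2(0,T))^d$, depending continuously on these data \cite[Chapter 4]{TW}. It extends the smooth solutions by continuity, so it is the transpositional solution of \cite{OH}.

\subsection{Proof of Theorem \ref{T1}}
Let $\mc R_T\subset\mc C$ be the set of states reachable from zero in time $T$. By (\ref{transp}), it is the range of the transpose $\Psi_T'$. A state $\mb W(0)$ can be steered to zero if and only if the transposed group operator $(e^{T\mc A})'$, which is invertible, maps it into $\mc R_T$. So exact controllability in time $T$ is equivalent to $\mc R_T=\mc C$.

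For $T\ge\tau$, Theorem \ref{T4}(i) and the closed range theorem show that $\mc R_T$ is the annihilator of $\ker\Psi_T$. Part (iii) now follows from Lemma \ref{L6}(b).

For $T>\tau$ the kernel is $\mc N$, and $e^{T\mc A}\mc N=\mc N$. So the states that can be steered to zero are exactly those that annihilate $\mc N$. They form a closed subspace of codimension $\dim\mc N$, and part (i) follows from Theorem \ref{T4}(ii).

Finally, let $T<\tau$ and suppose that $\mc R_T$ has finite codimension. Being the range of a bounded operator, it is then closed. So $\Psi_T$ has closed range and finite-dimensional kernel, which contradicts Theorem \ref{T4}(iii). This proves (ii).\eop

\begin{thebibliography}{99}
\bibitem{AS} K. Ammari, M. Sini, {\sl Boundary control of longitudinal vibrations in composite beams with localized shear connectors}, arXiv:2611.40778 (2026).

\bibitem{BCCSL} G.J. Bautista, R. de A. Capistrano-Filho, B. Chentouf, O. Sierra Fonseca, J. L\'imaco, {\sl Studies on the Rao-Nakra sandwich beam: well-posedness, dynamics, and controllability}, arXiv:2512.18381 (2025).

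\bibitem{Ch} E.M. Chirka, {\sl Complex Analytic Sets}, Kluwer, Dordrecht, 1989.

\bibitem{DO} M. Duprez, G. Olive, {\sl Compact perturbations of controlled systems}, Math. Control Relat. Fields, 8 (2018), pp. 397--410; arXiv:1701.06519.

\bibitem{GGK} I. Gohberg, S. Goldberg, M.A. Kaashoek, {\sl Classes of Linear Operators, Vol. I}, Birkh\"auser, Basel, 1990.

\bibitem{H} S.W. Hansen, {\sl Several related models for multilayer sandwich plates}, Math. Models Methods Appl. Sci., 14 (2004), pp. 1103--1132.

\bibitem{HR} S.W. Hansen, R. Rajaram, {\sl Riesz basis property and related results for a Rao-Nakra sandwich beam}, Discrete Contin. Dyn. Syst., Suppl. (2005), pp. 365--375.

\bibitem{HO} L. Hu, G. Olive, {\sl Minimal time for the exact controllability of one-dimensional first-order linear hyperbolic systems by one-sided boundary controls}, J. Math. Pures Appl., 148 (2021), pp. 24--74; arXiv:1901.06005.

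\bibitem{LT} I. Lasiecka, R. Triggiani, {\sl Factor spaces and implications on Kirchhoff equations with clamped boundary conditions}, Abstr. Appl. Anal., 6 (2001), pp. 441--488.

\bibitem{Mu} D. Mumford, {\sl Algebraic Geometry I: Complex Projective Varieties}, Springer, Berlin, 1976.

\bibitem{OH1} A.\"O. \"Ozer, S.W. Hansen, {\sl Exact controllability of a Rayleigh beam with a single boundary control}, Math. Control Signals Systems, 23 (2011), pp. 199--222.

\bibitem{OH} A.\"O. \"Ozer, S.W. Hansen, {\sl Exact boundary controllability results for a multilayer Rao-Nakra sandwich beam}, SIAM J. Control Optim., 52 (2014), pp. 1314--1337; arXiv:1402.3819.

\bibitem{R} R. Rajaram, {\sl Exact boundary controllability result for a Rao-Nakra sandwich beam}, Systems Control Lett., 56 (2007), pp. 558--567.

\bibitem{RN} Y.V.K.S. Rao, B.C. Nakra, {\sl Vibrations of unsymmetrical sandwich beams and plates with viscoelastic cores}, J. Sound Vibr., 34 (1974), pp. 309--326.

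\bibitem{Ro} L. Rosier, {\sl Exact boundary controllability for the Korteweg-de Vries equation on a bounded domain}, ESAIM Control Optim. Calc. Var., 2 (1997), pp. 33--55.

\bibitem{TW} M. Tucsnak, G. Weiss, {\sl Observation and Control for Operator Semigroups}, Birkh\"auser, Basel, 2009.
\end{thebibliography}
\end{document}
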